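\documentclass[a4paper]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage{enumerate}

\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\KK}{KK}
\DeclareMathOperator{\Eth}{E}
\DeclareMathOperator{\HL}{HL}
\DeclareMathOperator{\HR}{HR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\VONN}{vN}

\newcommand*{\HLc}{\mathbb{HL}}
\newcommand*{\HRc}{\mathbb{HR}}
\newcommand*{\Der}{\mathbf{D}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Mat}{\mathbb{M}}
\newcommand*{\Comp}{\mathbb{K}}
\newcommand*{\Bound}{\mathbb{B}}
\newcommand*{\ID}{\mathrm{id}}
\newcommand*{\ev}{\mathrm{ev}}
\newcommand*{\CONT}{\mathcal{C}}
\newcommand*{\CINF}{\mathcal{E}}
\newcommand*{\Hol}{\mathcal{O}}
\newcommand*{\Rap}{\mathcal{R}}
\newcommand*{\Cstar}{$C^\ast$\nobreakdash-\hspace{0pt}}
\newcommand*{\abs}[1]{\lvert#1\rvert}
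\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\hot}{\mathbin{\hat{\otimes}}}
\newcommand*{\defeq}{\mathrel{:=}}
\newcommand*{\into}{\rightarrowtail}
\newcommand*{\prto}{\twoheadrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Local cyclic homology without the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We construct a bivariant cyclic theory for locally multiplicative
  bornological algebras that inverts every isoradial homomorphism and
  agrees with Puschnigg's local cyclic homology on algebras with
  Grothendieck's approximation property.  These two properties and a
  suspension isomorphism determine it.  On the category of all
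  \Cstar{}algebras, it is homotopy invariant, stable, exact for every
  extension and continuous for every inductive limit.  This yields a
  multiplicative Chern--Connes character on the E-theory of Connes and
  Higson.  The construction rests on the fact that the holomorphic
  suspension of any algebra has a finer bornology with the same
  spectral radii and with the approximation property.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Topological $\K$-theory owes much of its computability to three formal
properties.  It does not change when we pass to a sufficiently large
dense subalgebra, it turns every extension into a long exact sequence,
and it commutes with inductive limits.  Local cyclic homology~$\HL$ was
introduced by Michael Puschnigg (\cite{Puschnigg:Diffeotopy}) in order
to have a cyclic theory that behaves in the same way.  Ralf Meyer
recast it in the language of bornological algebras
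(\cite{Meyer:Metrizable,Meyer:Book}).  There the appropriate dense
subalgebras are the \emph{isoradial} ones, those that preserve the
spectral radii of bounded subsets.

However, each of the three properties has only been established under
an extra hypothesis on the underlying vector spaces.  The invariance
theorem for isoradial homomorphisms in~\cite{Meyer:Metrizable} requires
either Grothendieck's approximation property or a supply of linear
smoothing operators.  Puschnigg's theorems on smooth subalgebras and on
inductive limits require the approximation property as well.  The
excision theorem requires a bounded linear section, at least on each
compact subset (\cite{Puschnigg:Excision,Meyer:Book}).  These are real
restrictions.  The algebra of bounded operators on a Hilbert space and
the Calkin algebra lack the approximation property
(\cite{Szankowski,Godefroy-Saphar}), and for most group
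\Cstar{}algebras the property is hard to decide.  As a consequence, the
bivariant Chern--Connes character has been constructed on Kasparov
theory, but not on $\Eth$-theory, the universal theory that is exact
for all extensions (\cite{Connes-Higson,Higson:Fractions}).

In this article we remove these hypotheses by a canonical modification
of the theory.  We define a bivariant theory~$\HR$, the
\emph{regularized local cyclic homology}, together with a natural
transformation $\gamma\colon\HR\to\HL$.  Our main result is
Theorem~\ref{the:main}.  It says that $\HR$ inverts \emph{every}
isoradial homomorphism and that $\gamma$ is invertible for algebras
with the approximation property.  Thus the known computations for such
algebras remain valid.  It also says that $\HR$ is homotopy invariant
and satisfies excision for all pure extensions of Banach algebras.
There is no choice involved: by Proposition~\ref{pro:unique}, any
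theory with the first two properties and a suspension isomorphism is
isomorphic to~$\HR$.

On \Cstar{}algebras, the theory $\HR$ is exact for every extension and
commutes with every inductive limit (Theorem~\ref{the:Cstar}).  Hence
we get a multiplicative character
$$
\ch\colon \Eth_\ast(A,B)\to\HR_\ast(A,B)
$$
for all separable \Cstar{}algebras, compatible with Puschnigg's
character on Kasparov theory (Theorem~\ref{the:Chern}).  To our
knowledge, no cyclic theory with these properties was available before.
There are also consequences for the unmodified theory.  Any two
isoradial subalgebras with the approximation property of the same
algebra have the same local cyclic homology, whatever the ambient
algebra is.  Moreover, $\Eth$-theory classes between \Cstar{}algebras
act on the local cyclic homology of such subalgebras.

The idea is to exploit the room that is gained by suspending.  Let
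$\Sigma A$ be the algebra of $A$-valued holomorphic germs on the closed
unit disk that vanish at $0$ and~$1$.  We call a bounded subset
of~$\Sigma A$ bounded in~$\Lambda A$ if each of its sets of Taylor
coefficients is rapidly approximable by finite-dimensional subspaces.
No uniformity in the degree is imposed.  Since the coefficients decay
exponentially, this is enough to give $\Lambda A$ the approximation
property.  Since the constant term vanishes, only products of at
most~$n$ factors contribute to the coefficient of~$t^n$.  Therefore,
the new condition has no effect on spectral radii.  We define $\HR(A)$
as the local cyclic homology of~$\Lambda A$, shifted by one degree.

The construction is a multiplicative relative of Lindenstrauss's
presentation of a separable Banach space as a quotient of a space with
a basis (\cite{Lindenstrauss}).  Our linear sections use telescoping
series as in~\cite{Pelczynski}.  The relevance of purity for excision
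is known from periodic cyclic homology
(\cite{Cortinas-Valqui,Meyer:Excision}).  Over nonarchimedean rings,
local cyclic homology satisfies excision without sections
(\cite{Meyer-Mukherjee}).  Puschnigg's earlier asymptotic cyclic
cohomology (\cite{Puschnigg:Asymptotic}) is functorial for
\emph{linear} asymptotic morphisms.

We should also say what is not proved here.  We do not claim that
$\gamma$ is invertible for all algebras, so our invariance theorem
concerns $\HR$ and not $\HL$ itself.  We do not treat extensions of
Banach algebras that are not pure.  Nor do we address when the
complexified Chern character is bijective.

\subsection{Some notation}
\label{sec:notation}

We follow the terminology of~\cite{Meyer:Metrizable}.  All bornological
vector spaces are complex, convex and complete.  If $T\subseteq V$ is a
bounded disk, then $V_T$ is its linear span, with the norm
$\norm{\cdot}_T$ whose unit ball is~$T$.  An \emph{algebra} is a
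locally multiplicative bornological algebra, that is, a direct union of
Banach algebras.  It need not have a unit.  Homomorphisms are bounded.
Fr\'echet algebras, and Banach algebras in particular, carry the
precompact bornology.  We write $\VONN(A)$ for a Banach algebra~$A$
with the bornology of norm bounded subsets.  We write $\CINF(M,V)$ for
the space of smooth functions $M\to V$.

A bounded linear map $f\colon V\to W$ has \emph{locally dense range} if
for each bounded disk $T\subseteq W$ there is a complete bounded disk
$T'\supseteq T$ such that $T$ lies in the closure of $f(V)\cap W_{T'}$
in~$W_{T'}$.  For a bounded subset~$S$ of an algebra, let
$S^\infty\defeq\bigcup_{k\ge1}S^k$.  The \emph{spectral radius}
$\rho(S)$ is the infimum of all $R>0$ for which $(R^{-1}S)^\infty$ is
bounded.  A homomorphism~$f$ is \emph{isoradial} if it has locally
dense range and $\rho(f(S))=\rho(S)$ for all bounded~$S$.

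We say that $f\colon V\to W$ has \emph{approximate sections} if for
each bounded disk $S\subseteq W$ there are bounded linear maps
$\sigma_k\colon W_S\to V$, a bounded disk $S'\subseteq W$ and scalars
$\epsilon_k\to0$ with
$$
(f\sigma_k-\ID)(S)\subseteq\epsilon_k\,S'.
$$
Such a map has locally dense range.  We say that~$V$ \emph{has~(AP)} if
$\ID_V$ has approximate sections of finite rank.  Equivalently, all
bounded subsets of~$V$ are relatively compact and $V$ has the local
approximation property of \cite[5.9]{Meyer:Metrizable}.  For Fr\'echet
spaces, this is Grothendieck's approximation property
(\cite[Corollary~5.3, Theorem~5.11]{Meyer:Metrizable}).

We shall use the following results from~\cite{Meyer:Metrizable}.
\begin{enumerate}[(M1)]
\item If $f$ is isoradial and $C$ is a nuclear algebra, then
  $f\hot\ID_C$ is isoradial (Theorem~6.7).

\item An isoradial homomorphism is an approximate local homotopy
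  equivalence, briefly an \emph{apple}, if it has approximate sections
  or if its target has~(AP) (Theorem~6.14).

\item For a Banach algebra~$A$, the maps $A\to\VONN(A)$ and
  $\CINF(S^1,A)\to\CONT(S^1,A)$ are isoradial.  So is the map from the
  direct union of an injective inductive system of \Cstar{}algebras to
  its \Cstar{}inductive limit (Lemma~6.8, Propositions 6.10 and~6.11).
\end{enumerate}

\section{Rapid subsets and power series}
\label{sec:rapid}

We introduce the class of rapid subsets of a Banach space.  It is
closed under algebraic operations, and its members admit good
\emph{linear} approximations in any Banach space.  We then use rapid
subsets to refine the bornology on spaces of power series.  The main
result of this section is Theorem~\ref{the:approximation}, which
provides approximate sections for the refined bornology.

\subsection{Rapid subsets}
\label{sec:rapid_subsets}

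A sequence of scalars is \emph{rapidly decreasing} if it is $O(j^{-k})$
for every~$k$.

\begin{definition}  \label{def:rapid}
  A bounded subset~$S$ of a Banach space~$V$ is \emph{rapid} if its
  Kolmogorov widths
  $$
  d_j(S)\defeq \inf_{\dim F\le j}\ \sup_{x\in S}\dist(x,F)
  $$
  are rapidly decreasing.  Here $F$ runs through linear subspaces
  of~$V$.
\end{definition}

Rapid subsets are precompact.  Since $d_j(S)$ decreases with~$j$, the
set~$S$ is rapid as soon as there are subspaces~$F_m$ of polynomially
growing dimension for which $\sup_{x\in S}\dist(x,F_m)$ is rapidly
decreasing in~$m$.

\begin{lemma}  \label{lem:operations}
  Subsets, finite unions, sums, closed disked hulls and bounded linear
  images of rapid subsets are rapid.  If $S$ and~$S'$ are rapid subsets
  of a Banach algebra, then $S\cdot S'$ is rapid.
\end{lemma}

\begin{proof}
  Let $S$ and~$S'$ lie within distance $\delta\le1$ of subspaces $F$
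  and~$F'$ of dimension at most~$j$.  Then $S\cdot S'$ lies within
  distance $O(\delta)$ of the span of $F\cdot F'$, whose dimension is
  at most~$j^2$.  The other assertions are immediate.
\end{proof}

\begin{lemma}  \label{lem:linear}
  Let $S\subseteq V$ be rapid.  For each $j\ge1$ there is an operator
  $$
  P_j\colon V\to V,\qquad P_jx=\sum_{i=1}^m c_i(x)\,x_i,
  $$
  with $m\le j$, $x_i\in S$ and bounded functionals~$c_i$ satisfying
  $\abs{c_i}\le2$ on~$S$, such that $\sup_{x\in S}\norm{x-P_jx}$ is
  rapidly decreasing in~$j$.  In particular, $S$ is rapid in every
  closed subspace of~$V$ that contains it.
\end{lemma}

\begin{proof}
  Choose~$F$ with $\dim F\le j$ such that $S$ lies within distance
  $\delta\defeq d_j(S)+2^{-j}$ of~$F$.  By Auerbach's Lemma there is a
  projection $Q\colon V\to F$ of norm at most~$j$.  Then
  $\norm{x-Qx}\le(1+j)\delta$ for $x\in S$.

  Let $m$ be the dimension of the span of~$Q(S)$.  Choose
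  $x_1,\dots,x_m\in S$ such that $\abs{\det(Qx_1,\dots,Qx_m)}$,
  computed in any basis of this span, is at least half of its supremum.
  Choose functionals~$l_i$ on~$F$ with $l_i(Qx_h)=\delta_{ih}$ and let
  $c_i\defeq l_i\circ Q$.  For $x\in S$ we have
  $Qx=\sum c_i(x)\,Qx_i$, and $\abs{c_i(x)}\le2$ by Cramer's Rule.
  Hence
  $$
  x-P_jx=(x-Qx)-\sum_i c_i(x)\,(x_i-Qx_i)
  $$
  has norm at most $(1+2j)(1+j)\delta$.
\end{proof}

\begin{lemma}  \label{lem:errors}
  Let $S\subseteq V$ be bounded.  Let $R_j\colon S\to V$, $j\ge1$, be
  maps such that $R_j(S)$ spans a space of dimension at most~$j$ and
  $\delta_j\defeq\sup_{x\in S}\norm{x-R_jx}$ is rapidly decreasing.
  Then $U\defeq\bigcup_{j\ge1} j\cdot(\ID-R_j)(S)$ is rapid.
\end{lemma}

\begin{proof}
  The set~$U$ is bounded.  Let $G_m$ be the span of
  $R_1(S),\dots,R_m(S)$, so that $\dim G_m\le m^2$.  For $j\le m$ and
  $x\in S$, the element
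  $$
  j(x-R_jx)=j(x-R_mx)+j(R_mx-R_jx)
  $$
  lies within distance $m\delta_m$ of~$G_m$.  For $j>m$ its norm is at
  most $j\delta_j$.  Thus $d_{m^2}(U)\le\sup_{j\ge m}j\delta_j$.
\end{proof}

\subsection{Two bornologies on power series}
\label{sec:series}

Let $V$ be a bornological vector space.  For a set~$S$ of power series
$g=\sum_{n\ge0}g_nt^n$ with coefficients in~$V$, we write
$S_n\defeq\{g_n\mid g\in S\}$.

\begin{definition}  \label{def:series}
  The set~$S$ is \emph{bounded in $\Hol V$} if there are a complete
  bounded disk $T\subseteq V$ and $r>1$ with $S_n\subseteq r^{-n}T$ for
  all~$n$.  It is \emph{bounded in $\Rap V$} if $T$ and~$r$ can be
  chosen so that, in addition, each~$S_n$ is rapid in~$V_T$.
\end{definition}

Both conditions are preserved if we enlarge~$T$ or decrease~$r$.  They
define convex bornologies on the same vector space, the space of
$V$-valued holomorphic germs on the closed unit disk.  Both bornologies
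are complete.  Indeed, let $K_n$ be the closed disked hull of~$S_n$
in~$V_T$.  Then $\{g\mid g_n\in K_n\text{ for all }n\}$ is a bounded
disk containing~$S$, and it is the unit ball of the $\ell^\infty$-sum
of the Banach spaces~$V_{K_n}$.

The constructions $\Hol$ and~$\Rap$ are additive functors for bounded
linear maps.  They commute with direct unions because every bounded set
of series involves a single disk~$T$.

\begin{theorem}  \label{the:approximation}
  Let $f\colon V\to W$ be a bounded linear map with locally dense
  range.  Then $\Rap f\colon\Rap V\to\Rap W$ has approximate sections
  of finite rank.  In particular, $\Rap W$ has~(AP) for every~$W$.
\end{theorem}

\begin{proof}
  Let $S\subseteq\Rap W$ be a bounded disk, and choose $T$ and~$r$ as
  in Definition~\ref{def:series}.  Choose a complete bounded disk
  $T'\supseteq T$ such that $T$ lies in the closure of
  $f(V)\cap W_{T'}$ in~$W_{T'}$.

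  Fix $n$ and~$j$.  Lemma~\ref{lem:linear}, applied to
  $S_n\subseteq W_T$, gives an operator $P_j=\sum c_i(\cdot)\,x_i$.
  Choose $v_i\in V$ with $\norm{f(v_i)-x_i}_{T'}\le2^{-j}$ and define
  $$
  Q_{n,j}\colon W_T\to V,\qquad x\mapsto\sum_i c_i(x)\,v_i.
  $$
  Then
  $$
  \delta_{n,j}\defeq\sup_{x\in S_n}\norm{x-fQ_{n,j}x}_{T'}
  \le\sup_{x\in S_n}\norm{x-P_jx}_T+2j\,2^{-j}
  $$
  is rapidly decreasing in~$j$ for each~$n$.  By
  Lemma~\ref{lem:errors}, the set
  $$
  U_n\defeq\bigcup_{j\ge1} j\cdot(\ID-fQ_{n,j})(S_n)
  $$
  is rapid in~$W_{T'}$.  So is the disked hull~$K_n$ of
  $U_n\cup r^{n/2}S_n$.  Therefore,
  $$
  S'\defeq\{h\mid h_n\in K_n\cap r^{-n/2}T'\text{ for all }n\}
  $$
  is bounded in~$\Rap W$.

  For $k\ge1$ and $n\le k$, choose $j=j(n,k)\ge k$ with
  $j\,\delta_{n,j}\le r^{-n}$.  Define
  $$
  \sigma_k(g)\defeq\sum_{n=0}^k Q_{n,j(n,k)}(g_n)\,t^n,
  \qquad
  \epsilon_k\defeq\max\{k^{-1},r^{-k/2}\}.
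  $$
  Each $\sigma_k$ is a bounded finite rank map
  $(\Rap W)_S\to\Rap V$.  Let $g\in S$ and
  $e\defeq g-\Rap f(\sigma_kg)$.  We check that $\epsilon_k^{-1}e\in
  S'$.

  If $n\le k$ and $j=j(n,k)$, then $je_n\in U_n\cap r^{-n}T'$ and
  $\epsilon_k^{-1}\le k\le j$.  If $n>k$, then $e_n=g_n$ and
  $\epsilon_k^{-1}\le r^{n/2}$, so that
  $\epsilon_k^{-1}e_n\in r^{n/2}S_n\subseteq r^{-n/2}T'$.  In both
  cases, $\epsilon_k^{-1}e_n\in K_n\cap r^{-n/2}T'$.
\end{proof}

The coarser bornology merely inherits the approximation property:

\begin{lemma}  \label{lem:inherit}
  If $V$ has~(AP), then so do $\Hol V$ and $\CINF([0,1],V)$.
\end{lemma}

\begin{proof}
  We expand smooth functions in Chebyshev polynomials.  Then both
  spaces become spaces of sequences $(v_m)$ in~$V$.  Their bornologies
  are generated by the disks $\{(v_m)\mid v_m\in c_mT\}$, where $T$ is
  a complete bounded disk and $0<c_m\le1$.  The sequence~$(c_m)$
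  decreases exponentially in the first case and rapidly in the second.
  In either case, $(\sqrt{c_m})$ is of the same type.

  Choose $T'\supseteq T$ and finite rank maps $P_k\colon V_T\to V$ with
  $(P_k-\ID)(T)\subseteq\delta_kT'$ and $\delta_k\to0$.  Let
  $\sigma_k(v)\defeq(P_kv_0,\dots,P_kv_k,0,\dots)$.  The $m$th entry of
  $v-\sigma_k(v)$ lies in $\epsilon_k\sqrt{c_m}\,T'$, where
  $\epsilon_k\defeq\max\{\delta_k,\sup_{m>k}\sqrt{c_m}\}\to0$.
\end{proof}

\section{The rapid suspension}
\label{sec:suspension}

We now apply the two bornologies to the suspension of an algebra.  We
show that they give the same spectral radii.  It follows that every
isoradial homomorphism becomes an apple after rapid suspension.  We
also show that rapid suspension turns pure extensions of Banach
algebras into locally split ones.

\subsection{Spectral radii}
\label{sec:specrad}

For a bornological vector space~$V$, let $\Sigma V\subseteq\Hol V$ and
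$\Lambda V\subseteq\Rap V$ be the closed subspaces of series~$f$ with
$f(0)=f(1)=0$.  Multiplication by $t(1-t)$ defines natural bornological
isomorphisms
\begin{equation}  \label{eq:linear_iso}
  \Hol V\cong\Sigma V,\qquad \Rap V\cong\Lambda V.
\end{equation}
Indeed, the inverse sends~$f$ to the series with coefficients
$$
g_n=\sum_{i\le n+1}f_i=-\sum_{i>n+1}f_i.
$$
The first formula shows that rapidity is preserved, and the second that
exponential decay is preserved.

Let $A$ be an algebra, written as a direct union of Banach
algebras~$A_T$.  Then $\Hol A$ is the direct union of the Banach
algebras of series with $\sum r^n\norm{g_n}_T<\infty$, $r>1$.  Hence
$\Hol A$ and~$\Sigma A$ are algebras.  We have $\Sigma A=A\hot\Sigma\C$,
and $\Sigma\C$ is nuclear.  By Lemma~\ref{lem:operations}, the
multiplication is also bounded on~$\Lambda A$.  We call $\Lambda A$ the
\emph{rapid suspension} of~$A$.

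\begin{proposition}  \label{pro:specrad}
  The rapid suspension $\Lambda A$ is locally multiplicative and
  has~(AP).  The identity map $\iota_A\colon\Lambda A\to\Sigma A$ is
  isoradial.
\end{proposition}

\begin{proof}
  Property~(AP) follows from Theorem~\ref{the:approximation}
  and~\eqref{eq:linear_iso}.  Since $\iota_A$ is bounded and
  surjective, it remains to prove the following claim.  If $S$ is
  bounded in~$\Lambda A$ and $S^\infty$ is bounded in~$\Sigma A$, then
  $S^\infty$ is bounded in~$\Lambda A$.

  Choose $T$ and~$r$ such that $A_T$ is a subalgebra with bounded
  multiplication, all~$S_n$ are rapid in~$A_T$, and
  $(S^\infty)_n\subseteq r^{-n}T$ for all~$n$.  All elements of~$S$
  have constant term~$0$.  Hence the $n$th coefficients of elements
  of~$S^k$ vanish for $k>n$.  For $k\le n$ they lie in the finite sum
  $$
  \sum_{n_1+\dots+n_k=n} S_{n_1}\cdots S_{n_k}.
  $$
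  Thus $(S^\infty)_n$ is rapid in~$A_T$ by Lemma~\ref{lem:operations}.
\end{proof}

\begin{theorem}  \label{the:apple}
  If $f\colon A\to B$ is isoradial, then
  $\Lambda f\colon\Lambda A\to\Lambda B$ is isoradial and an apple.  If
  $A$ has~(AP), then $\iota_A$ is an apple.
\end{theorem}

\begin{proof}
  The homomorphism $\Sigma f$ is isoradial by~(M1).  Hence $\Lambda f$
  preserves spectral radii by Proposition~\ref{pro:specrad}.  It has
  approximate sections by Theorem~\ref{the:approximation}
  and~\eqref{eq:linear_iso}.  In particular, its range is locally
  dense.  So it is isoradial, and an apple by~(M2).

  If $A$ has~(AP), then so does~$\Sigma A$ by Lemma~\ref{lem:inherit}.
  Then (M2) applies to~$\iota_A$.
\end{proof}

\subsection{Extensions}
\label{sec:extensions}

An extension of algebras $I\into E\prto Q$ is \emph{locally split} if
for each bounded disk $S\subseteq Q$ the inclusion $Q_S\to Q$ lifts to
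a bounded linear map $Q_S\to E$.  An extension of Banach algebras is
\emph{pure} if there is a constant~$C$ such that every
finite-dimensional subspace $F\subseteq Q$ has a linear section
$F\to E$ of norm at most~$C$.  The following fact is well known.

\begin{lemma}  \label{lem:pure}
  An extension of Banach algebras is pure if its kernel has a bounded
  left approximate identity.  In particular, all extensions of
  \Cstar{}algebras are pure.
\end{lemma}

\begin{proof}
  Give $Q$ the quotient norm, and let $(e_\alpha)$ be a left
  approximate identity of~$I$ bounded by~$M$.  If $s\colon F\to E$ is
  any linear section, then so is $s_\alpha\defeq(1-e_\alpha)s$.  For
  $x$ in the unit ball of~$F$, choose $y\in I$ with
  $\norm{s(x)-y}\le2$.  Since $(1-e_\alpha)y\to0$, we get
  $\limsup\norm{s_\alpha(x)}\le2(1+M)$.  The maps~$s_\alpha$ are
  equicontinuous and the unit ball of~$F$ is compact.  So
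  $\norm{s_\alpha}\le2M+3$ for large~$\alpha$.
\end{proof}

\begin{theorem}  \label{the:split}
  If $I\into E\prto Q$ is a locally split extension of algebras, then
  so is $\Lambda I\into\Lambda E\prto\Lambda Q$.  If $I\into E\prto Q$
  is a pure extension of Banach algebras, then
  $$
  \Lambda\VONN(I)\into\Lambda\VONN(E)\prto\Lambda\VONN(Q)
  $$
  is a locally split extension.
\end{theorem}

\begin{proof}
  By~\eqref{eq:linear_iso} we may replace $\Lambda$ by~$\Rap$.  For a
  complete bounded disk $T\subseteq E$, the subspace $I\cap E_T$ is
  closed in~$E_T$.  Hence the last assertion of Lemma~\ref{lem:linear}
  shows that, in both cases, $\Rap I$ is the kernel of
  $\Rap E\to\Rap Q$ with the subspace bornology.  It remains to
  construct a bounded linear lifting on the span of each bounded disk
  $S\subseteq\Rap Q$.  This also shows that $\Rap Q$ is the
  bornological quotient.

  In the locally split case, choose~$T$ for~$S$ as in
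  Definition~\ref{def:series} and apply a bounded lifting $Q_T\to E$ to
  each coefficient.

  In the pure case, we rescale~$S$ so that $\norm{x}\le r^{-n}$ for all
  $x\in S_n$, where $r>1$.  Fix~$n$.  The set~$S_n$ is rapid in the
  Banach space~$Q$.  Let $P_j$ be the operators of
  Lemma~\ref{lem:linear} for~$S_n$, and let
  $\delta_j\defeq\sup_{x\in S_n}\norm{x-P_jx}$.  The sum of the ranges
  of $P_j$ and~$P_{j+1}$ has dimension at most $2j+1$.  Choose a linear
  section~$l_j$ of norm at most~$C$ on it.  Choose~$m$ with
  $\sum_{j\ge m}\delta_j\le r^{-n}$ and define
  $$
  s_n(x)\defeq l_mP_mx+\sum_{j\ge m}l_j(P_{j+1}-P_j)x
  $$
  for $x$ in the span of~$S_n$.  The series converges absolutely.  The
  map~$s_n$ is linear, and the image of $s_n(x)$ in~$Q$ is
  $\lim P_jx=x$.  For $x\in S_n$ we have
  $$
  \norm{s_n(x)}\le C(r^{-n}+\delta_m)+2C\sum_{j\ge m}\delta_j
  \le4Cr^{-n}.
  $$
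  The partial sums up to the index~$j$ lie in a subspace of dimension
  $O(j^2)$ that does not depend on~$x$.  The remainders have norm at
  most $2C\sum_{i>j}\delta_i$.  Hence $s_n(S_n)$ is rapid in~$E$.  Thus
  $g\mapsto\sum s_n(g_n)\,t^n$ is the required lifting.
\end{proof}

\section{Regularized local cyclic homology}
\label{sec:theory}

We first list the known properties of local cyclic homology on which we
rely; its definition plays no further role.  Then we define the
regularized theory and prove our main theorem.  Finally, we
characterize the new theory and draw a consequence for the old one.

\subsection{Properties of local cyclic homology}
\label{sec:HL}

Local cyclic homology assigns to an algebra~$A$, functorially, a
$\mathbb{Z}/2$-graded chain complex $\HLc(A)$ of inductive systems of
Banach spaces.  Let $\Der$ be the triangulated category obtained from
such complexes by inverting local homotopy equivalences.  By
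definition,
$$
\HL_\ast(A,B)=\Hom_{\Der}(\HLc(A),\HLc(B)[\ast]),
\qquad
\HL_\ast(A)=\HL_\ast(\C,A).
$$
The following facts are due to Puschnigg and Meyer
(\cite{Puschnigg:Excision,Puschnigg:Diffeotopy} and
\cite[Chapters 5 and~6]{Meyer:Book}).
\begin{enumerate}[(H1)]
\item The evaluation maps $\ev_\lambda\colon\CINF([0,1],A)\to A$,
  $\lambda\in[0,1]$, all induce the same morphism in~$\Der$.

\item A locally split extension $I\into E\prto Q$ gives a natural exact
  triangle $\HLc(I)\to\HLc(E)\to\HLc(Q)\to\HLc(I)[1]$.

\item Apples induce isomorphisms in~$\Der$.

\item The functors $\HLc$ and~$\HL_\ast$ commute with direct unions.
  The corner embedding $A\to\Mat_\infty A\defeq\varinjlim\Mat_nA$
  induces an isomorphism in~$\Der$.
\end{enumerate}
The excision theorem is often stated for extensions with a bounded
linear section.  The version~(H2) follows from this by pulling back to
the Banach subalgebras $Q_T\subseteq Q$ and passing to the direct
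union.

Let $CA\defeq\{g\in\Hol A\mid g(0)=0\}$.  Evaluation at~$1$ gives an
extension $\Sigma A\into CA\prto A$ with the bounded linear section
$a\mapsto at$.  The homotopy $g(t)\mapsto g(\lambda t)$,
$\lambda\in[0,1]$, contracts~$CA$.  It is smooth because
$n^jr^{-n}\le C_jr^{-n/2}$ for suitable constants~$C_j$.  Hence (H1)
and~(H2) give a natural isomorphism
\begin{equation}  \label{eq:suspension}
  \HLc(\Sigma A)[1]\cong\HLc(A).
\end{equation}

\subsection{The main theorem}
\label{sec:main}

\begin{definition}  \label{def:HR}
  Let $\HRc(A)\defeq\HLc(\Lambda A)[1]$.  The \emph{regularized local
  cyclic homology} is
  $$
  \HR_\ast(A,B)\defeq\Hom_{\Der}(\HRc(A),\HRc(B)[\ast]),
  \qquad
  \HR_\ast(A)\defeq\HL_{\ast+1}(\Lambda A).
  $$
  Let $\gamma_A\colon\HRc(A)\to\HLc(A)$ be the natural morphism induced
  by~$\iota_A$ and~\eqref{eq:suspension}.
\end{definition}

\begin{theorem}  \label{the:main}
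  The functor $\HRc$ has the following properties.
  \begin{enumerate}[(i)]
  \item Every isoradial homomorphism induces an isomorphism.

  \item If $A$ has~(AP), then $\gamma_A$ is an isomorphism.

  \item Smoothly homotopic homomorphisms induce the same morphism.  So
    do continuously homotopic homomorphisms of Banach algebras.

  \item Every locally split extension of algebras and every pure
    extension of Banach algebras $I\into E\prto Q$ gives a natural
    exact triangle
    $$
    \HRc(I)\to\HRc(E)\to\HRc(Q)\to\HRc(I)[1].
    $$

  \item The functors $\HRc$ and~$\HR_\ast$ commute with direct unions,
    and $A\to\Mat_\infty A$ induces an isomorphism.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Assertions (i) and~(ii) follow from Theorem~\ref{the:apple}
  and~(H3).

  To prove~(iii), let $D\defeq\CINF([0,1],A)$ and
  $D'\defeq\CINF([0,1],\Lambda A)$.  The map~$\iota_A$ induces a
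  homomorphism $u\colon D'\to\CINF([0,1],\Sigma A)=\Sigma D$, which is
  isoradial by Proposition~\ref{pro:specrad} and~(M1).  For each
  $\lambda\in[0,1]$ we have a commuting diagram
  $$
  \begin{CD}
    D' @>{u}>> \Sigma D @<{\iota_D}<< \Lambda D\\
    @V{\ev_\lambda}VV @V{\Sigma\ev_\lambda}VV @VV{\Lambda\ev_\lambda}V\\
    \Lambda A @>{\iota_A}>> \Sigma A @<{\iota_A}<< \Lambda A.
  \end{CD}
  $$
  The horizontal maps do not depend on~$\lambda$, and $\HRc$ inverts
  them by~(i).  The four corners have~(AP) by
  Proposition~\ref{pro:specrad} and Lemma~\ref{lem:inherit}.  So
  $\gamma$ identifies $\HRc$ and~$\HLc$ on the left and right columns.
  By~(H1), the morphism induced by the left column does not depend
  on~$\lambda$.  Hence neither does $\HLc(\Lambda\ev_\lambda)$.  Up to
  a shift, this is the morphism $\HRc(D)\to\HRc(A)$ induced
  by~$\ev_\lambda$.  This proves smooth homotopy invariance.

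  If $A$ is a Banach algebra, then all point evaluations on
  $\CINF(S^1,A)$ are smoothly homotopic.  By~(i) and~(M3), all point
  evaluations on $\CONT(S^1,A)$ induce the same morphism.  A continuous
  homotopy followed by its reverse is a homomorphism into
  $\CONT(S^1,A)$.  This finishes the proof of~(iii).

  Assertion~(iv) follows from Theorem~\ref{the:split} and~(H2).  In the
  pure case we also use that $\HRc(A)\to\HRc(\VONN(A))$ is invertible
  for Banach algebras, by~(i) and~(M3).

  Finally, $\Lambda$ commutes with direct unions and with~$\Mat_n$.
  So~(v) follows from~(H4).
\end{proof}

Since $\C$ has~(AP), we get $\HR_\ast(A)\cong\HR_\ast(\C,A)$.  The
exact triangles in~(iv) yield six-term exact sequences in both
variables.  Note also that, for a Banach algebra, $\HR$ does not depend
on whether we use the precompact or the von Neumann bornology.

\subsection{Uniqueness and smooth subalgebras}
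\label{sec:unique}

\begin{proposition}  \label{pro:unique}
  Up to natural isomorphism, $\HRc$ is the only functor~$F$ from
  algebras to~$\Der$ that inverts isoradial homomorphisms, is naturally
  isomorphic to~$\HLc$ on algebras with~(AP), and admits a natural
  isomorphism $F(A)\cong F(\Sigma A)[1]$.
\end{proposition}

\begin{proof}
  If $F$ has the first two properties, then
  Proposition~\ref{pro:specrad} gives natural isomorphisms
  $$
  F(\Sigma A)[1]\cong F(\Lambda A)[1]\cong\HLc(\Lambda A)[1]=\HRc(A).
  $$
  For $F=\HRc$ this is the third property.  For general~$F$, the third
  property now yields $F\cong\HRc$.
\end{proof}

\begin{corollary}  \label{cor:subalgebras}
  Let $\mathcal{A}\to A$ be isoradial and suppose that $\mathcal{A}$
  has~(AP).  Then there is a canonical isomorphism
  $\HLc(\mathcal{A})\cong\HRc(A)$.  In particular, all isoradial
  subalgebras of~$A$ with~(AP) have canonically isomorphic local cyclic
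  homology.
\end{corollary}

\begin{proof}
  Combine (i) and~(ii) of Theorem~\ref{the:main}.
\end{proof}

\section{Exactness, continuity and E-theory}
\label{sec:Cstar}

We specialize to \Cstar{}algebras, where Theorem~\ref{the:main} leaves
no hypotheses to be checked.  We deduce that $\HR$ is a continuous
homology theory and construct the Chern--Connes character on
$\Eth$-theory.  We end with two examples.

\subsection{A homology theory for all $C^\ast$-algebras}
\label{sec:homology}

Let $\Comp$ be the \Cstar{}algebra of compact operators on a separable
infinite-dimensional Hilbert space.

\begin{theorem}  \label{the:Cstar}
  On the category of all \Cstar{}algebras, $\HRc$ is homotopy
  invariant, inverts the corner embeddings $A\to\Comp\otimes A$, and
  sends every extension to an exact triangle.  For every directed
  inductive system $(A_i)$ of \Cstar{}algebras with \Cstar{}inductive
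  limit~$A$, the natural map
  $$
  \varinjlim\HR_\ast(A_i)\to\HR_\ast(A)
  $$
  is an isomorphism.
\end{theorem}

\begin{proof}
  Homotopy invariance and exactness follow from Theorem~\ref{the:main}
  and Lemma~\ref{lem:pure}.  If the structure maps of~$(A_i)$ are
  injective, then the map from the direct union to~$A$ is isoradial
  by~(M3).  Hence (i) and~(v) of Theorem~\ref{the:main} give continuity
  in this case.  Applied to $\Mat_\infty A\to\Comp\otimes A$, they also
  give stability.

  For a general system, let $K_i\defeq\ker(A_i\to A)$ and
  $K_{ij}\defeq\ker(A_i\to A_j)$ for $j\ge i$.  Then $K_i$ is the
  closure of the directed union of the~$K_{ij}$.  By the injective
  case, each element of $\HR_\ast(K_i)$ comes from $\HR_\ast(K_{ij})$
  for some~$j$.  Its image in $\HR_\ast(K_j)$ vanishes because the
  homomorphism $K_{ij}\to K_j$ is zero.  Thus
  $\varinjlim\HR_\ast(K_i)=0$.  The exact sequences for the extensions
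  $K_i\into A_i\prto A_i/K_i$ now show that
  $$
  \varinjlim\HR_\ast(A_i)\cong\varinjlim\HR_\ast(A_i/K_i).
  $$
  The system $(A_i/K_i)$ is injective and has the limit~$A$.
\end{proof}

\subsection{The Chern--Connes character}
\label{sec:Chern}

We use the universal properties of the two bivariant $\K$-theories
(\cite{Higson:Characterization,Higson:Fractions,Connes-Higson}; see
also \cite[Sections 22 and~25]{Blackadar}).  Let $F$ be a homotopy
invariant, stable functor from separable \Cstar{}algebras to an
additive category.  If $F$ is split exact, then it factors uniquely
through~$\KK$.  If the functors $\Hom(X,F(\cdot))$ and
$\Hom(F(\cdot),X)$ are half exact for all objects~$X$, then $F$ factors
uniquely through~$\Eth$.  The first statement, applied to~$\HLc$,
defines Puschnigg's character
$\ch^{\mathrm{P}}\colon\KK_0(A,B)\to\HL_0(A,B)$
(\cite{Puschnigg:Diffeotopy}).

\begin{theorem}  \label{the:Chern}
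  There is a unique functor from $\Eth$-theory to~$\Der$ that
  extends~$\HRc$.  It defines additive maps
  $$
  \ch\colon\Eth_0(A,B)\to\HR_0(A,B)
  $$
  for all separable \Cstar{}algebras $A$ and~$B$, which are compatible
  with the composition products.  If $x\in\KK_0(A,B)$ has the image
  $\bar{x}\in\Eth_0(A,B)$, then
  $$
  \gamma_B\circ\ch(\bar{x})=\ch^{\mathrm{P}}(x)\circ\gamma_A.
  $$
\end{theorem}

\begin{proof}
  By Theorem~\ref{the:Cstar}, the functor $\HRc$ satisfies the
  hypotheses of the universal property of $\Eth$-theory.  This
  yields~$\ch$.

  The assignment $A\mapsto\gamma_A$ is a functor to the category of
  arrows in~$\Der$.  It is homotopy invariant, stable and split exact
  because $\HRc$ and~$\HLc$ are.  So it factors through~$\KK$.  By
  uniqueness, the two components of the factorization are
  $x\mapsto\ch(\bar{x})$ and~$\ch^{\mathrm{P}}$.
\end{proof}

The cone extension gives $\HRc(\CONT_0(\R,B))\cong\HRc(B)[1]$.  Since
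$\Eth_1(A,B)=\Eth_0(A,\CONT_0(\R,B))$, we obtain the character in odd
degree as well.  The next statement does not mention the regularized
theory.

\begin{corollary}  \label{cor:Chern_smooth}
  Let $A$ and~$B$ be separable \Cstar{}algebras, and let
  $\mathcal{A}\subseteq A$ and $\mathcal{B}\subseteq B$ be isoradial
  subalgebras with~(AP).  Then there is a character
  $$
  \Eth_\ast(A,B)\to\HL_\ast(\mathcal{A},\mathcal{B})
  $$
  that extends the action of those $\ast$-homomorphisms that restrict
  to homomorphisms $\mathcal{A}\to\mathcal{B}$.  In even degree it is
  compatible with composition products.  In particular, if $A$ and~$B$
  are $\Eth$-equivalent, then
  $\HLc(\mathcal{A})\cong\HLc(\mathcal{B})$.
\end{corollary}

\begin{proof}
  Combine Theorem~\ref{the:Chern} and Corollary~\ref{cor:subalgebras}.
\end{proof}

\subsection{Examples}
\label{sec:examples}

Let $\Bound$ be the algebra of bounded operators on a separable
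infinite-dimensional Hilbert space.  The extension
$\Comp\into\Bound\prto\Bound/\Comp$ has no bounded linear section, and
its last two terms lack the approximation property.  Nevertheless,
Theorem~\ref{the:Cstar} applies to it.  The usual Eilenberg swindle
shows that any stable, split exact functor vanishes on~$\Bound$.  Since
$\HRc(\Comp)\cong\HLc(\C)$, we get
$$
\HR_0(\Bound/\Comp)=0,\qquad \HR_1(\Bound/\Comp)\cong\C,
$$
as the Fredholm index suggests.

Next, let $\Gamma$ be a finitely generated group with word
length~$\ell$ that has the rapid decay property.  Let $H^\infty(\Gamma)$
be Jolissaint's algebra of functions~$a$ with $\ell^ka\in\ell^2(\Gamma)$
for all~$k$ (\cite{Jolissaint}).  This Fr\'echet algebra has a Schauder
basis and hence~(AP).  We recall why it is isoradial
in~$C^\ast_r(\Gamma)$.

Let $\delta(a)\defeq[\ell,a]$, acting on $\ell^2(\Gamma)$.  By rapid
decay, the operator norms $\norm{\delta^k(a)}$ define the topology of
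$H^\infty(\Gamma)$.  Let $S\subseteq H^\infty(\Gamma)$ be precompact,
with spectral radius less than~$1$ in $C^\ast_r(\Gamma)$.  Then
$\norm{a}\le C\theta^n$ for all $a\in S^n$ and some $\theta<1$.  The
Leibniz rule gives $\norm{\delta^k(a)}\le C_kn^k\theta^n$.  So $S^n$
tends to zero in $H^\infty(\Gamma)$, and $S^\infty$ is precompact
there.  Thus $H^\infty(\Gamma)$ is locally multiplicative and the
inclusion preserves spectral radii.  Its range is locally dense by
\cite[Theorem~4.10]{Meyer:Metrizable}.

Corollaries \ref{cor:subalgebras} and~\ref{cor:Chern_smooth} now yield
an isomorphism and a ring homomorphism
\begin{gather*}
  \HR_\ast(C^\ast_r(\Gamma))\cong\HL_\ast(H^\infty(\Gamma)),\\
  \Eth_0(C^\ast_r(\Gamma),C^\ast_r(\Gamma))\to
  \HL_0(H^\infty(\Gamma),H^\infty(\Gamma)).
\end{gather*}
No approximation property of $C^\ast_r(\Gamma)$ is needed for this.  It
applies, for instance, to cocompact lattices in $\mathrm{SL}_3(\R)$.
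These groups have rapid decay (\cite{Lafforgue}), whereas their reduced
\Cstar{}algebras lack the operator space approximation property
(\cite{Lafforgue-delaSalle}).

\end{document}
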